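\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{theoremintro}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\renewcommand{\O}{\mathcal O}
\newcommand{\Db}{\operatorname{D^b}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\RG}{\mathbf R\Gamma}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\bbP}{\mathbb P}
\newcommand{\gm}{\mathbb G_m}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sC}{\mathsf C}
\newcommand{\sE}{\mathsf E}
\newcommand{\sG}{\mathsf G}
\newcommand{\sH}{\mathsf H}
\newcommand{\sP}{\mathsf P}
\newcommand{\sQ}{\mathsf Q}
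\newcommand{\sR}{\mathsf R}
\newcommand{\sT}{\mathsf T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}

\begin{document}

\title[Inheritance of Full Exceptional Collections]{Inheritance of Full Exceptional Collections up to Stable Birational Equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Semiorthogonal components of a category with a full exceptional collection need not have one. We prove that inheritance does hold, up to stable birational equivalence, when all the components are derived categories of smooth projective varieties. Over any field, each of these varieties that has a rational point is stably birational to a smooth projective variety with a full exceptional collection. This applies to centers of blow-ups and to fixed components of torus actions. We also characterize the varieties that acquire a full exceptional collection through point blow-ups and projective bundles, and show that they include all smooth projective complex varieties with a $\gm$-action with isolated fixed points. Finally, the conjectures that a full exceptional collection forces a complex variety to be unirational, or rationally connected, are shown to be equivalent to statements about blow-ups of projective space. The conjectures themselves remain open.
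\end{abstract}

\maketitle

\section{Introduction}

A full exceptional collection is the simplest structure that the derived category of a smooth projective variety can have, and it has long been expected to restrict the function field. Since such collections persist under the formation of projective bundles, it is natural to put the problem as follows.

\begin{question}
Which stable birational classes contain a smooth projective variety with a full exceptional collection?
\end{question}

Orlov conjectured that such a variety is rational. This is true for curves, and it holds for surfaces under various hypotheses \cite{BS,Vial,LZ}. Ballard, Duncan, Lamarche and McFaddin proved it for toric varieties with a rational point over any field. They also showed that it fails if the endomorphism algebras are allowed to be separable field extensions \cite{BDLM}. Recently Lin, Zhang and Zhang disproved the conjecture itself, with stably irrational complex fourfolds \cite{LZZ}. Each of the last two papers proposes a replacement, which over $\mathbb C$ reads as follows.

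\begin{conjecture}\label{conj}
A smooth projective complex variety with a full exceptional collection is
\begin{enumerate}
\item[(a)] unirational \cite[Section 5]{BDLM};
\item[(b)] rationally connected \cite[Conjecture 1.10]{LZZ}.
\end{enumerate}
\end{conjecture}

A basic difficulty is that full exceptional collections propagate in only one direction. If the components of a semiorthogonal decomposition have them, so does the whole category. The converse is false, and the Jordan--H\"older property fails \cite{BBS,KuzJH}. Krah found an exceptional collection on a rational surface whose orthogonal is a nonzero category with trivial Grothendieck group \cite{Krah}. Efimov embedded into a category with a full exceptional collection every smooth and proper category whose diagonal is a combination of external products in $K_0$ \cite{Efimov}. His theorem applies to the derived categories of some surfaces of general type.

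Suppose, for example, that the blow-up of $M$ along $Y$ has a full exceptional collection. The collection need not be compatible with the blow-up formula, and there is no evident way to extract from it any information on $M$ or $Y$ beyond additive invariants. Our main result implies that both varieties nevertheless inherit a full exceptional collection, up to stable birational equivalence. Categories here are smooth and proper dg categories; see Section~\ref{sec:background}.

\begin{theoremintro}\label{thm:main}
Let $k$ be a field and let $\sT$ be a category with a full $k$-exceptional collection. Suppose that
\[
\sT=\langle \Db(Y_1),\dots,\Db(Y_r)\rangle
\]
for smooth projective $k$-varieties $Y_1,\dots,Y_r$. If $Y_i(k)\neq\emptyset$, then there is a smooth projective variety $X$ with a full $k$-exceptional collection and a surjective morphism $X\to Y_i$ such that $k(X)$ is purely transcendental over $k(Y_i)$.
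\end{theoremintro}

The theorem rests on a geometric characterization of the varieties whose derived categories become exceptional after exceptional objects are adjoined abstractly.

\begin{theoremintro}\label{thm:criterion}
For a smooth projective $k$-variety $Y$ with $Y(k)\neq\emptyset$, the following are equivalent.
\begin{enumerate}
\item For some $m\geq1$, the product $\Db(Y)^{\times m}$ is the orthogonal of a $k$-exceptional collection in a category with a full $k$-exceptional collection.
\item Some variety obtained from $Y$ by a finite sequence of blow-ups at $k$-points and projective bundles has a full $k$-exceptional collection.
\end{enumerate}
\end{theoremintro}

We give two applications. The first is a stable categorical form of the Bia{\l}ynicki-Birula decomposition. A variety with a $\gm$-action with isolated fixed points is paved by affine spaces, so a conjecture of Lunts \cite[Conjecture 1.2]{EL} predicts that it has a full exceptional collection. This is known for toric varieties \cite{Kawamata}, among others, but to our knowledge it is open in general.

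\begin{theoremintro}\label{thm:torus}
Let $Y$ be a smooth projective complex variety with an action of $\gm$.
\begin{enumerate}
\item If every fixed component has a full exceptional collection, for instance if the fixed points are isolated, then so does some tower of projective bundles over a blow-up of $Y$ at finitely many points.
\item If $Y$ has a full exceptional collection, then every fixed component is stably birational to a smooth projective variety with a full exceptional collection.
\end{enumerate}
\end{theoremintro}

The second application concerns Conjecture~\ref{conj}. Its conclusion holds trivially for rational varieties, yet the conjecture is equivalent to a statement about which rational varieties have full exceptional collections.

\begin{theoremintro}\label{thm:equivalence}
Over $\mathbb C$, the following are equivalent.
\begin{enumerate}
\item Every smooth projective variety with a full exceptional collection is rationally connected.
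\item If $\langle\Db(Y_1),\dots,\Db(Y_r)\rangle$ has a full exceptional collection, with all $Y_i$ smooth and projective, then all $Y_i$ are rationally connected.
\item If the blow-up of $\bbP^n$ along a smooth subvariety $Y$ of codimension at least two has a full exceptional collection, then $Y$ is rationally connected.
\end{enumerate}
The same holds with ``unirational'' in place of ``rationally connected''.
\end{theoremintro}

We neither prove nor disprove Conjecture~\ref{conj}. At the end of the paper we describe what would be needed to obtain a counterexample from Theorem~\ref{thm:main}.

The construction behind Theorem~\ref{thm:criterion} runs as follows. Write $\Db(Y)=\langle\O,\sP\rangle$, and suppose that $\sP$ acquires a full exceptional collection when it is glued to an exceptional collection $\sB$. Following Orlov \cite{OrlovGluing}, one can realize this gluing on a tower of projective bundles over $Y$. This does not help by itself, because the tower contains many new copies of $\sP$. However, blowing up points of $Y$ produces further copies of $\sB$, with the same gluing, and no further copies of $\sP$. We arrange all these copies like nested parentheses and cancel them in pairs from the inside. The model for this argument is Gabel's theorem that a sum of sufficiently many copies of a stably free module of positive rank is free; see \cite{Lam}.

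Section~\ref{sec:stabilizing} develops the formal properties of adjoining exceptional objects. Section~\ref{sec:towers} contains the construction, and the theorems above are deduced in Section~\ref{sec:proofs}.

\section{Background}\label{sec:background}

\subsection{Semiorthogonal decompositions and gluing}

Let $k$ be a field. Varieties are integral. A \emph{category} is a smooth and proper, pretriangulated, idempotent complete dg category over $k$, considered up to quasi-equivalence, and functors are quasi-functors. The main example is $\Db(X)$ for $X$ smooth and projective. In a semiorthogonal decomposition $\langle\sA_1,\dots,\sA_r\rangle$ there are no nonzero morphisms from right to left.

\begin{definition}
An object $E$ is \emph{$k$-exceptional} if $\RHom(E,E)=k$. A \emph{$k$-exceptional collection} is a sequence $E_1,\dots,E_n$ of such objects with $\RHom(E_j,E_i)=0$ for $j>i$, and it is \emph{full} if it generates the category. A category is \emph{of exceptional type} if it has a full $k$-exceptional collection, possibly empty.
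\end{definition}

The opposite of a category of exceptional type is of exceptional type. We use the following standard facts; see \cite{BK}, \cite[Section 4]{KL} and \cite[Section 3]{OrlovGluing}.

\begin{itemize}
\item \emph{Mutations.} Semiorthogonal components of a category are smooth, proper and admissible. Adjacent components $\sA,\sB$ can be replaced by $\sB',\sA$ or by $\sB,\sA'$, with $\sB'\cong\sB$ and $\sA'\cong\sA$. The objects of $\sB'$ are the cones of the maps $\varphi(b)\to b$ for $b\in\sB$, where $\varphi$ is right adjoint to the inclusion of $\sA$.
\item \emph{Gluing.} Let $\sA,\sB$ be categories. A bimodule $M(a,b)$, contravariant in $a\in\sA$, covariant in $b\in\sB$, and with finite-dimensional total cohomology, has the form $\RHom(a,\varphi(b))$ for a functor $\varphi\colon\sB\to\sA$. There is a category $\langle\sA,\sB\rangle$ in which $\RHom(a,b)=M(a,b)$, called the \emph{gluing} along $M$, or along $\varphi$. Any category with a decomposition $\langle\sA,\sB\rangle$ is equivalent to the gluing along its bimodule $\RHom(a,b)$.
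\end{itemize}

The gluing along zero is the product $\sA\times\sB$.

\subsection{Decompositions of geometric origin}

All varieties in this subsection are smooth and projective. For $\cU\in\Db(Y\times W)$, put
\[
\Phi_\cU\colon\Db(W)\to\Db(Y),\qquad \Phi_\cU(w)=\mathbf Rp_{Y*}(\cU\otimes p_W^*w).
\]
Every functor $\Db(W)\to\Db(Y)$ has this form \cite[Section 8]{Toen}.

We recall Orlov's formulas \cite{OrlovBlowup}. If $\cV$ is a vector bundle of rank $r$ on $S$ and $f\colon\bbP(\cV)=\operatorname{Proj}\operatorname{Sym}\cV\to S$, then $\mathbf Rf_*\O(1)=\cV$ and
\[
\Db(\bbP(\cV))=\langle f^*\Db(S),\,f^*\Db(S)(1),\dots,f^*\Db(S)(r-1)\rangle .
\]
By a projective bundle we always mean one of this form. A \emph{tower} is an iterated projective bundle over $\Spec k$. It has a full $k$-exceptional collection of line bundles beginning with $\O$.

If $\rho\colon\widetilde Y\to Y$ is the blow-up along a smooth subvariety $Z$ of codimension $c\geq2$, then $\Db(\widetilde Y)$ decomposes into $c-1$ copies of $\Db(Z)$ followed by $\rho^*\Db(Y)$. When $Z$ is a $k$-point and $E$ is the exceptional divisor, the decomposition is
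\[
\Db(\widetilde Y)=\langle\O_E(1-c),\dots,\O_E(-1),\rho^*\Db(Y)\rangle .
\]

Finally, suppose $\Db(W)$ has a full $k$-exceptional collection $L_1,\dots,L_n$. By the K\"unneth formula, a decomposition of $\Db(Y)$ with components $\sA_j$ induces one of $\Db(Y\times W)$ with components
\[
\sA_j\boxtimes\Db(W)=\langle\sA_j\boxtimes L_1,\dots,\sA_j\boxtimes L_n\rangle .
\]

\subsection{Wall crossing}

The next result is needed only for Theorem~\ref{thm:torus}. It is the case of the group $\gm$ in \cite[Theorem 3.5.2]{BFK}; see also \cite{HL}.

\begin{proposition}\label{prop:wall}
Let $\gm$ act on a smooth quasi-projective complex variety $V$ with connected fixed locus $Z$. Let $S^+$ and $S^-$ be the loci of points $v$ for which $t\cdot v$ has a limit in $Z$ as $t\to0$ and as $t\to\infty$, respectively, and assume both are closed. Let $\delta$ be the sum of the weights of the normal bundle of $Z$. If $\delta\geq0$, then $\Db([(V\smallsetminus S^-)/\gm])$ has a semiorthogonal decomposition into $\Db([(V\smallsetminus S^+)/\gm])$ and $\delta$ copies of $\Db(Z)$. If $\delta\leq0$, the same holds with $S^+$ and $S^-$ exchanged and with $-\delta$ copies.
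\end{proposition}

\section{Stabilizing by exceptional objects}\label{sec:stabilizing}

In this section we study categories up to the adjunction of exceptional objects. The main point is Proposition~\ref{prop:splitting}, which says that the gluing between components can often be forgotten.

\begin{definition}
A category $\sT$ is a \emph{stabilization} of $\sA$ if $\sT=\langle\sA',\sB\rangle$ with $\sA'\cong\sA$ and $\sB$ of exceptional type. We write $\sA\sim\sC$ if $\sA$ and $\sC$ have a common stabilization. We call $\sA$ \emph{stably exceptional} if $\sA\sim0$, that is, if some stabilization of $\sA$ is of exceptional type.
\end{definition}

A stabilization of a stabilization of $\sA$ is a stabilization of $\sA$. A stabilization of a category of exceptional type is of exceptional type.

\begin{lemma}\label{lem:deletion}
Let $\sT=\langle\sA_1,\dots,\sA_r\rangle$. Delete some components that are of exceptional type, and let $\sT'\subseteq\sT$ be generated by the remaining ones. Then $\sT$ is a stabilization of $\sT'$.
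\end{lemma}

\begin{proof}
Mutate the deleted components to the right end, starting with the rightmost one. They are replaced by equivalent categories, and the other components are unchanged as subcategories of $\sT$.
\end{proof}

\begin{lemma}\label{lem:equivalence}
The relation $\sim$ is an equivalence relation, and $\sA\sim\sA'$ implies $\sA\times\sC\sim\sA'\times\sC$.
\end{lemma}

\begin{proof}
For transitivity it suffices to show that two stabilizations $\langle\sA,\sB_1\rangle$ and $\langle\sA,\sB_2\rangle$ of one category have a common stabilization. Let $\varphi_1,\varphi_2$ be the gluing functors. Glue $\sA$ and $\sB_1\times\sB_2$ along $(b_1,b_2)\mapsto\varphi_1(b_1)\oplus\varphi_2(b_2)$. The result is
$\langle\sA,\sB_1,\sB_2\rangle=\langle\sA,\sB_2,\sB_1\rangle$,
which stabilizes both. For the second claim, if $\sT$ stabilizes $\sA$, then $\sT\times\sC$ stabilizes $\sA\times\sC$.
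\end{proof}

\begin{proposition}\label{prop:splitting}
Let $\sT=\langle\sA_1,\dots,\sA_r\rangle$, and suppose that each $\sA_i$ has a fully faithful functor to some category of exceptional type. Then $\sT\sim\sA_1\times\dots\times\sA_r$.
\end{proposition}

\begin{proof}
By induction and Lemma~\ref{lem:equivalence}, it suffices to treat $\sT=\langle\sA,\sC\rangle$, given a fully faithful functor $\iota\colon\sA\to\sE$ with $\sE$ of exceptional type. Let $\varphi\colon\sC\to\sA$ be the gluing functor.

Let $\sG=\langle\sA,\sE\rangle$ be the gluing along $\RHom_\sE(\iota a,e)$. Let $\psi\colon\sC\to\sG$ be $\iota\varphi$ followed by the inclusion of the \emph{second} component $\sE$ of $\sG$. Glue $\sG$ and $\sC$ along $\psi$ to obtain
\[
\sH=\langle\sA,\sE,\sC\rangle .
\]
For $a\in\sA$ and $c\in\sC$ we have isomorphisms of bimodules
\[
\RHom_\sH(a,c)=\RHom_\sG(a,\psi c)=\RHom_\sE(\iota a,\iota\varphi c)=\RHom_\sA(a,\varphi c).
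\]
So $\sA$ and $\sC$ generate a copy of $\sT$, and $\sH$ stabilizes $\sT$ by Lemma~\ref{lem:deletion}.

Now mutate $\sC$ to the left of $\sG$. This gives $\sH=\langle\sC',\sA,\sE\rangle$, where $\sC'$ consists of the cones of the maps $\psi c\to c$. Neither $\psi c\in\sE$ nor $c\in\sC$ has nonzero morphisms to $\sA$. Hence $\sC'$ and $\sA$ are orthogonal in both directions, and $\sH$ also stabilizes $\sA\times\sC$.
\end{proof}

\begin{lemma}\label{lem:O}
Let $Y$ be a smooth projective variety with $Y(k)\neq\emptyset$. If $\Db(Y)$ is stably exceptional, then $\O_Y$ is $k$-exceptional.
\end{lemma}

\begin{proof}
Hochschild homology is additive in semiorthogonal decompositions, so that of $\Db(Y)$ is concentrated in degree zero. It is computed by $\RG(Y,\mathbf L\Delta^*\Delta_*\O_Y)$; see \cite{Keller}. The map $\O_{Y\times Y}\to\Delta_*\O_Y$ and the counit of adjunction give maps
$\O_Y\to\mathbf L\Delta^*\Delta_*\O_Y\to\O_Y$
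whose composite is the identity. Thus $\RG(Y,\O_Y)$ is concentrated in degree zero. The rational point gives $H^0(Y,\O_Y)=k$.
\end{proof}

\section{Exceptional collections on towers of projective bundles}\label{sec:towers}

We first encode a stabilization by a vector bundle, and then use that bundle to construct a full exceptional collection.

\subsection{Realizing stabilizations by vector bundles}

Results of the following type go back to Eisenbud and Schreyer \cite{ES} and to Orlov \cite{OrlovGluing}. We need a version in which the auxiliary variety is a product.

\begin{lemma}\label{lem:bundle}
Let $S$ be a smooth projective variety and $\cU\in\Db(S)$. There are integers $\ell\geq0$ and $s$, and a vector bundle $\cV$ of positive even rank on $S\times(\bbP^1)^\ell$, such that $\mathbf Rq_*\cV\cong\cU[s]$, where $q$ is the projection to $S$.
\end{lemma}

\begin{proof}
After a shift, $\cU$ has Tor-amplitude in $[0,a]$ for some $a\geq0$. It is then represented by a complex of vector bundles $U^0\to\dots\to U^a$. Suppose $a\geq1$, and let $\cU_{<a}$ be the complex with its last term removed. There is a triangle
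\[
\cU\longrightarrow\cU_{<a}\xrightarrow{\ \delta\ }U^a[1-a].
\]
Let $h\colon\O\to\O(-2)[1]$ be a nonzero morphism on $\bbP^1$, so that $\RG(h)$ is an isomorphism. Define $\cU'\in\Db(S\times\bbP^1)$ by a triangle
\[
\cU'\longrightarrow\cU_{<a}\boxtimes\O\xrightarrow{\ \delta\boxtimes h\ }\bigl(U^a\boxtimes\O(-2)\bigr)[2-a].
\]
The direct image of $\cU'$ on $S$ is $\cU$. Moreover $\cU'$ is an extension of $\cU_{<a}\boxtimes\O$ by $(U^a\boxtimes\O(-2))[1-a]$, so it has Tor-amplitude in $[0,a-1]$.

After $a$ steps we reach a vector bundle $\cV_0$. Multiply by one more $\bbP^1$ and put
$\cV=(\cV_0\boxtimes\O)\oplus(\O\boxtimes\O(-1))^{\oplus\epsilon}$,
choosing $\epsilon\in\{1,2\}$ so that the rank is even. This does not change the direct image.
\end{proof}

Orlov embedded every category of exceptional type into the derived category of a tower \cite[Theorem 5.8]{OrlovGluing}. We follow his induction, keeping track of the orthogonal.

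\begin{lemma}\label{lem:tower}
If $\sB$ is of exceptional type, there is a tower $W$ such that $\Db(W)$ is a stabilization of $\sB$.
\end{lemma}

\begin{proof}
For $\sB=0$ take $W=\Spec k$. Otherwise write $\sB=\langle\sB',E\rangle$, with $E$ the last object of a full $k$-exceptional collection. The gluing is determined by an object $M\in\sB'$ with $\RHom(b,E)=\RHom(b,M)$ for $b\in\sB'$.

By induction, $\Db(W')$ stabilizes $\sB'$ for some tower $W'$. Lemma~\ref{lem:bundle} gives a bundle $\cV$ of rank at least two on $W''=W'\times(\bbP^1)^\ell$ with $\mathbf Rq_*\cV=M[s]$. Let $f\colon W=\bbP(\cV)\to W''$. Then
\[
\RHom_W\bigl(f^*q^*b,\O(1)[-s]\bigr)=\RHom_{W'}(b,M),
\]
so $\langle f^*q^*\sB',\O(1)\rangle\cong\sB$. In the projective bundle formula, $f^*\Db(W'')$ decomposes into $f^*q^*\sB'$ and $k$-exceptional objects. The component $f^*\Db(W'')(1)$ has a full $k$-exceptional collection containing $\O(1)$, and any further components are of exceptional type. Lemma~\ref{lem:deletion} completes the proof.
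\end{proof}

Let $Y$ and $W$ be smooth projective varieties, let $\cU\in\Db(Y\times W)$, and let $\sA\subseteq\Db(Y)$ be admissible. We write $\sG(\sA,\cU)=\langle\sA,\Db(W)\rangle$ for the gluing along the bimodule
\begin{equation}\label{eq:G}
(a,w)\longmapsto\RHom_Y(a,\Phi_\cU(w))=\RG\bigl(Y\times W,\ \cU\otimes(a^\vee\boxtimes w)\bigr).
\end{equation}

For the rest of this section, $Y$ is a smooth projective variety with a $k$-point, and $\Db(Y)$ is stably exceptional. By Lemma~\ref{lem:O} there are decompositions
\[
\Db(Y)=\langle\O,\sP\rangle=\langle\sP^\vee,\O\rangle,\qquad \sP={}^\perp\O,\quad\sP^\vee=\O^\perp .
\]
Derived duality $p\mapsto p^\vee$ is an anti-equivalence from $\sP$ to $\sP^\vee$. By Lemma~\ref{lem:deletion}, $\Db(Y)$ stabilizes both categories, so both are stably exceptional.

\begin{proposition}\label{prop:V}
There are a tower $W$ and a vector bundle $\cV$ of positive even rank on $Y\times W$ such that $\sG(\sP,\cV)$ and $\sG(\sP^\vee,\cV)$ are both of exceptional type.
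\end{proposition}

\begin{proof}
Choose stabilizations $\langle\sP,\sB_1\rangle$ and $\langle\sP^\vee,\sB_2\rangle$ of exceptional type, with gluing functors $\varphi_1$ and $\varphi_2$. Put $\sB=\sB_1\times\sB_2$ and define
\[
\varphi\colon\sB\to\Db(Y),\qquad\varphi(b_1,b_2)=\varphi_1(b_1)\oplus\varphi_2(b_2).
\]
By Lemma~\ref{lem:tower} there is a tower $W_0$ with $\Db(W_0)=\langle\sB,\sR\rangle$ and $\sR$ of exceptional type. Compose $\varphi$ with an adjoint to the inclusion of $\sB$. The result is $\Phi_\cU$ for some $\cU\in\Db(Y\times W_0)$, and $\Phi_\cU|_\sB\cong\varphi$. Since $\sB_1$ and $\sB_2$ are mutually orthogonal,
\[
\sG(\sP,\cU)=\langle\sP,\sB_1,\sB_2,\sR\rangle,\qquad
\sG(\sP^\vee,\cU)=\langle\sP^\vee,\sB_2,\sB_1,\sR\rangle .
\]
In each case the first two components generate the chosen stabilization. So both categories are of exceptional type.

Apply Lemma~\ref{lem:bundle} to $\cU$. We obtain $q\colon W=W_0\times(\bbP^1)^\ell\to W_0$ and a bundle $\cV$ of positive even rank on $Y\times W$ with $\Phi_\cV\circ q^*[-s]\cong\Phi_\cU$. The category $\Db(W)$ is a stabilization of $q^*\Db(W_0)$. Hence $\sG(\sA,\cV)$ is a stabilization of $\sG(\sA,\cU)$ for $\sA=\sP$ and for $\sA=\sP^\vee$.
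\end{proof}

\subsection{Existence of a full exceptional collection}

Assume now that $\dim Y\geq2$. Fix $W$ and $\cV$ as in Proposition~\ref{prop:V}, and a full $k$-exceptional collection of line bundles $L_1,\dots,L_n$ on $W$.

Choose an iterated blow-up $Y_0\to Y$ at $k$-points such that $Y_0$ has at least $2n$ rational points. This is possible because each blow-up replaces one $k$-point by at least three. If $Y(k)$ is infinite, take $Y_0=Y$. Blow up $2n$ distinct $k$-points of $Y_0$, and call the exceptional divisors
\[
E_1,\dots,E_n,\ F_1,\dots,F_n .
\]
Let $\pi\colon\widetilde Y\to Y$ be the composite. If $D$ is a sum of distinct divisors from this list, then $\O_D(D)$ is $\O(-1)$ on each component and has zero derived direct image. So the canonical section of $\O(D)$ induces an isomorphism
\begin{equation}\label{eq:push}
\O_Y\xrightarrow{\ \sim\ }\mathbf R\pi_*\O(D).
\end{equation}

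\begin{lemma}\label{lem:blowup}
There are categories $\sR,\sR'$ of exceptional type such that
\[
\Db(\widetilde Y)=\langle\sR,\O(E_1),\dots,\O(E_n),\pi^*\sP\rangle=\langle\sR',\O(F_1),\dots,\O(F_n),\pi^*\sP\rangle .
\]
\end{lemma}

\begin{proof}
By the blow-up formula, $\Db(\widetilde Y)$ consists of a $k$-exceptional collection containing the mutually orthogonal sheaves $\O_{E_i}(-1)$, followed by $\langle\O,\pi^*\sP\rangle$. Mutating the other members of the collection to the left gives
\[
\Db(\widetilde Y)=\langle\sR_0,\O_{E_1}(-1),\dots,\O_{E_n}(-1),\O,\pi^*\sP\rangle
\]
with $\sR_0$ of exceptional type. The sequences $0\to\O\to\O(E_i)\to\O_{E_i}(-1)\to0$ show that the $n+1$ middle objects generate the same subcategory as $\O,\O(E_1),\dots,\O(E_n)$.

These line bundles form a $k$-exceptional collection. Indeed $\RG(\O)=k$ maps isomorphically to $\RG(\O_{E_i})$, so $\RG(\O(-E_i))=0$. For $i\neq j$, the bundle $\O(E_j-E_i)$ is an extension of $\O_{E_j}(-1)$ by $\O(-E_i)$, so it is acyclic too. Take $\sR=\langle\sR_0,\O\rangle$. The argument for the $F_i$ is the same.
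\end{proof}

Put $E=E_1+\dots+E_n$ and $S=\widetilde Y\times W$, and define
\[
\cV'=(\pi\times1)^*\cV\otimes(\O(E)\boxtimes\O),\qquad f\colon X=\bbP(\cV')\to S .
\]
The twist by $\O(E)$ does not change $X$, but it changes $\O_X(1)$. It is needed in the second computation below.

\begin{proposition}\label{prop:construction}
The variety $X$ has a full $k$-exceptional collection.
\end{proposition}

\begin{proof}
Let $\sT=\langle f^*\Db(S),f^*\Db(S)(1)\rangle$. If $\cV$ has rank $2r$, then
\[
\Db(X)=\langle\sT,\sT(2),\dots,\sT(2r-2)\rangle,
\]
so it suffices to prove that $\sT$ is of exceptional type. The gluing between its two components is
\begin{equation}\label{eq:glue}
\RHom_X\bigl(f^*x,f^*y(1)\bigr)=\RG(S,\ x^\vee\otimes y\otimes\cV').
\end{equation}

Use the first decomposition of Lemma~\ref{lem:blowup} in the first component of $\sT$, and the second decomposition in the second component. For $1\leq i\leq n$, set
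\begin{align*}
\sA_i&=f^*\bigl(\O(E_i)\boxtimes\Db(W)\bigr), & \sP_i&=f^*\bigl(\pi^*\sP\boxtimes L_i\bigr),\\
\sB_i&=f^*\bigl(\O(F_i)\boxtimes\Db(W)\bigr)(1), & \sQ_i&=f^*\bigl(\pi^*\sP\boxtimes L_i\bigr)(1).
\end{align*}
Then $\sA_i\cong\sB_i\cong\Db(W)$ and $\sP_i\cong\sQ_i\cong\sP$. The remaining pieces $\sR\boxtimes\Db(W)$ and $\sR'\boxtimes\Db(W)$ are of exceptional type. By Lemma~\ref{lem:deletion}, $\sT$ is a stabilization of its subcategory
\begin{equation}\label{eq:nested}
\langle\sA_1,\dots,\sA_n,\ \sP_1,\dots,\sP_n,\ \sB_1,\dots,\sB_n,\ \sQ_1,\dots,\sQ_n\rangle .
\end{equation}

We claim that $\langle\sP_i,\sB_j\rangle$ and $\langle\sA_i,\sQ_j\rangle$ are of exceptional type for all $i$ and $j$. Let $p\in\sP$ and $w\in\Db(W)$.

By \eqref{eq:glue} and the projection formula, the bimodule that glues $\sP_i$ to $\sB_j$ is
\[
(p,w)\longmapsto\RG\Bigl(Y\times W,\ \cV\otimes\bigl((p^\vee\otimes\mathbf R\pi_*\O(E+F_j))\boxtimes(L_i^{-1}\otimes w)\bigr)\Bigr).
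\]
By \eqref{eq:push}, the factor $\mathbf R\pi_*\O(E+F_j)$ is $\O_Y$. After the autoequivalence $w\mapsto L_i^{-1}\otimes w$ of $\Db(W)$, the bimodule becomes \eqref{eq:G} for $\sP$ and $\cV$. Thus
\[
\langle\sP_i,\sB_j\rangle\cong\sG(\sP,\cV).
\]

Similarly, the bimodule that glues $\sA_i$ to $\sQ_j$ is
\[
(w,p)\longmapsto\RG\Bigl(Y\times W,\ \cV\otimes\bigl((p\otimes\mathbf R\pi_*\O(E-E_i))\boxtimes(L_j\otimes w^\vee)\bigr)\Bigr).
\]
The divisor $E-E_i$ is a sum of distinct exceptional divisors, so \eqref{eq:push} applies again. After the anti-equivalences $p\mapsto p^\vee$ and $w\mapsto L_j\otimes w^\vee$, the bimodule becomes \eqref{eq:G} for $\sP^\vee$ and $\cV$. Thus
\[
\langle\sA_i,\sQ_j\rangle^{\mathrm{op}}\cong\sG(\sP^\vee,\cV).
\]
Both identifications come from isomorphisms of kernels on $Y\times W$, so they hold for the dg bimodules. The claim now follows from Proposition~\ref{prop:V}.

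In \eqref{eq:nested}, the components $\sP_n$ and $\sB_1$ are adjacent, and together they form a component of exceptional type. Delete it using Lemma~\ref{lem:deletion}. The other components remain the same subcategories of $\sT$, so the claim still applies to them. Now $\sP_{n-1}$ and $\sB_2$ are adjacent, and we delete them as well. After $n$ steps we are left with
\[
\langle\sA_1,\dots,\sA_n,\sQ_1,\dots,\sQ_n\rangle .
\]
Delete $\langle\sA_n,\sQ_1\rangle$, then $\langle\sA_{n-1},\sQ_2\rangle$, and so on, until nothing remains. Each category in this process is a stabilization of the next. Therefore $\sT$ is a stabilization of the zero category, which means that it is of exceptional type.
\end{proof}

We record the outcome without restriction on the dimension.

\begin{theorem}\label{thm:stable}
Let $Y$ be a smooth projective $k$-variety with $Y(k)\neq\emptyset$ such that $\Db(Y)$ is stably exceptional. Then some iterated projective bundle over an iterated blow-up of $Y$ at $k$-points has a full $k$-exceptional collection. If $Y(k)$ is infinite, it suffices to blow up finitely many distinct points of $Y$.
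\end{theorem}

\begin{proof}
If $\dim Y\leq1$, then $Y$ is $\Spec k$ or $\bbP^1_k$ by Lemma~\ref{lem:O}, and there is nothing to prove. Otherwise apply Proposition~\ref{prop:construction}.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Geometric components}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Condition (1) says that $\Db(Y)^{\times m}$ is stably exceptional. If it holds, then $\Db(Y)$ embeds in a category of exceptional type, and Proposition~\ref{prop:splitting} gives
\[
\Db(Y\times\bbP^{m-1})\sim\Db(Y)^{\times m}\sim0 .
\]
Theorem~\ref{thm:stable}, applied to $Y\times\bbP^{m-1}$, yields (2).

Conversely, let $X$ be as in (2). By Orlov's formulas, $\Db(X)$ decomposes into $k$-exceptional objects and $m\geq1$ copies of $\Db(Y)$. Since $\Db(X)$ is of exceptional type, Lemma~\ref{lem:deletion} and Proposition~\ref{prop:splitting} give $\Db(Y)^{\times m}\sim\Db(X)\sim0$.
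\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:splitting},
\begin{equation}\label{eq:sum}
\Db(Y_1)\times\dots\times\Db(Y_r)\sim\sT\sim0 .
\end{equation}
This relation is symmetric in the $Y_j$, so we may assume $i=1$. We will construct a variety over $Y_1$ in whose derived category all the $\Db(Y_j)$ occur equally often.

Choose $m$ such that every $Y_j$ embeds in $\bbP^m$. Put
\[
N=\dim Y_1+m+2,\qquad c_j=N-\dim Y_j\geq2 .
\]
Choose $e\geq3$ divisible by all the integers $c_j-1$. Let $B$ be a surface obtained from $\bbP^2$ by $e-3$ successive blow-ups at $k$-points, so that $B$ has a full $k$-exceptional collection of length $e$. Then $A=Y_1\times\bbP^m\times B$ has dimension $N$ and has a $k$-point. Its derived category decomposes into $d=(m+1)e$ copies of $\Db(Y_1)$.

For $j\geq2$, let $a_j=d/(c_j-1)$. By blowing up $k$-points of $A$ repeatedly, we obtain a variety containing $a_2+\dots+a_r$ disjoint divisors isomorphic to $\bbP^{N-1}$. Embed one variety in each of these divisors, using $Y_j$ exactly $a_j$ times. Let $Y'$ be the blow-up along all these subvarieties. It is smooth and projective, it has a $k$-point, and it maps onto $Y_1$. Its function field is $k(A)$, which is purely transcendental over $k(Y_1)$.

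The category $\Db(Y')$ decomposes into $k$-exceptional objects, $d$ copies of $\Db(Y_1)$, and $a_j(c_j-1)=d$ copies of $\Db(Y_j)$ for each $j\geq2$. Every $\Db(Y_j)$ embeds in $\sT$. By Lemmas~\ref{lem:deletion} and~\ref{lem:equivalence}, Proposition~\ref{prop:splitting} and \eqref{eq:sum},
\[
\Db(Y')\sim\bigl(\Db(Y_1)\times\dots\times\Db(Y_r)\bigr)^{\times d}\sim0 .
\]
Theorem~\ref{thm:stable}, applied to $Y'$, produces $X$.
\end{proof}

\subsection{Torus actions}

\begin{proof}[Proof of Theorem~\ref{thm:torus}]
Choose a linearized ample line bundle on $Y$. Number the fixed components $Z_1,\dots,Z_s$ monotonically in its weight, in the direction for which every nonconstant orbit runs from a smaller index as $t\to0$ to a larger one as $t\to\infty$.

Fix $N\geq1$, and let $\gm$ act on $M=Y\times\mathbb A^1$, with weight $N$ on the second factor. For $x\in M$, define $a(x)$ by $\lim_{t\to0}t\cdot x\in Z_{a(x)}\times0$. For $x\in Y\times0$, define $b(x)$ in the same way using $t\to\infty$, and put $b(x)=s+1$ for all other $x$. The sets $\{a\leq j\}$ and $\{b\geq j\}$ are open, since the Bia{\l}ynicki-Birula decompositions of $Y$ are filtered by this numbering \cite{BB}. Consider the invariant open sets
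\[
U_j=\{a\leq j<b\}\quad(0\leq j\leq s),\qquad V_j=\{a\leq j\leq b\}\quad(1\leq j\leq s),
\]
and put $\mathcal X_j=[U_j/\gm]$. Then $\mathcal X_0=\emptyset$. Also $U_s=Y\times\gm$, so $\mathcal X_s=[Y/\mu_N]$.

The $\mathcal X_j$ are smooth Deligne--Mumford stacks, and they are proper. To see this, let $Z_p,\dots,Z_q$ be all the components of a given weight. The sets $U_{p-1}$ and $U_q$ are the stable loci for the two linearizations adjacent to that weight. Their quotient stacks are proper over the GIT quotient $Q$ at that weight, and $Q$ is projective because $M$ has only constant invariant functions. The components $Z_p,\dots,Z_q$ have disjoint closed images in $Q$. For $p\leq j<q$, the set $U_j$ therefore coincides with $U_{p-1}$ or with $U_q$ locally over $Q$, which proves properness. It follows that $\Db(\mathcal X_j)$ is smooth and proper \cite{BLS}.

The fixed locus of $V_j$ is $Z_j\times0$. The loci $S^+=\{a=j\}$ and $S^-=\{b=j\}$ are closed in $V_j$, with complements $U_{j-1}$ and $U_j$. The sum of the normal weights is $N+w_j$, where $w_j$ is the corresponding sum for $Z_j\subseteq Y$. By Proposition~\ref{prop:wall}, one of the categories $\Db(\mathcal X_{j-1})$ and $\Db(\mathcal X_j)$ decomposes into the other and $|N+w_j|$ copies of $\Db(Z_j)$. The larger one is $\Db(\mathcal X_j)$ when $N+w_j\geq0$.

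For (1), take $N=1$. Each $\Db(Z_j)$ is of exceptional type, so $\Db(\mathcal X_{j-1})\sim\Db(\mathcal X_j)$ for all $j$. By Lemma~\ref{lem:equivalence},
\[
\Db(Y)=\Db(\mathcal X_s)\sim\Db(\mathcal X_0)=0,
\]
and Theorem~\ref{thm:stable} applies.

For (2), take $N$ so large that $N+w_j>0$ for all $j$. Then $\Db([Y/\mu_N])$ decomposes into copies of the categories $\Db(Z_j)$, and each of them occurs. Let $G_1,\dots,G_n$ be a full exceptional collection on $Y$. Every exceptional object on $Y$ admits a $\gm$-linearization \cite[Lemma 2.2]{Polishchuk}; see also \cite[Section 3]{BDLM}. Consider the objects $G_i\otimes\chi$, where $\chi$ runs over the characters of $\mu_N$. Ordered by $i$, they form an exceptional collection on $[Y/\mu_N]$. It is full, because an equivariant object orthogonal to all of them has underlying object orthogonal to every $G_i$. Theorem~\ref{thm:main} now applies to $\Db([Y/\mu_N])$.
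\end{proof}

\subsection{Rational connectedness and unirationality}

\begin{proof}[Proof of Theorem~\ref{thm:equivalence}]
Assume (1), and let $Y_i$ be as in (2). By Theorem~\ref{thm:main}, $Y_i$ is dominated by a variety with a full exceptional collection. That variety is rationally connected, and hence so is $Y_i$. The blow-up formula shows that (2) implies (3). Finally, assume (3), and let $Y$ have a full exceptional collection. Embed $Y$ in some $\bbP^n$ with codimension at least two. The blow-up has a full exceptional collection, so $Y$ is rationally connected. The same argument applies to unirationality.
\end{proof}

For a concrete instance, let $Y\subset\bbP^5$ be a general determinantal Barlow surface. It is of general type and has an exceptional collection of length $11$ whose orthogonal has trivial Grothendieck group \cite{BBKS}. The blow-up of $\bbP^5$ along $Y$ is thus a rational fivefold with an exceptional collection of length $28$ whose classes form a basis of $K_0$. By Theorem~\ref{thm:equivalence}, either part of Conjecture~\ref{conj} implies that this fivefold has no full exceptional collection at all.

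On the other hand, Efimov's theorem \cite{Efimov} provides a category $\langle\Db(Y),\mathsf N\rangle$ of exceptional type. We have not been able to control the complement $\mathsf N$. By Theorem~\ref{thm:equivalence}, Conjecture~\ref{conj}(b) is false exactly when the following question has a positive answer.

\begin{question}
Is there a smooth projective complex variety $Y$ that is not rationally connected, and a category $\langle\Db(Y),\mathsf N\rangle$ with a full exceptional collection, such that $\mathsf N$ decomposes into derived categories of smooth projective varieties?
\end{question}

\end{document}
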